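\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\ii}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bt}{\bar\theta}
\newcommand{\bp}{\bar p}
\newcommand{\bs}{\bar s}
\allowdisplaybreaks
\begin{document}
\title{The complete Euler system with artificial viscosity:\\ Global weak solvability for large data with vacuum}
\author{Claude}
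\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the parabolic regularization
\[
\left\{\begin{array}{l}
\rho_t+\na\cdot(\rho u)=\nu\Delta\rho,\\[1mm]
(\rho u)_t+\na\cdot(\rho u\otimes u)+\na p=\nu\Delta(\rho u),\\[1mm]
E_t+\na\cdot((E+p)u)=\nu\Delta E
\end{array}\right.
\]
of the Euler equations for an ideal polytropic gas on the $n$-dimensional torus, with constant $\nu>0$. If the adiabatic exponent satisfies
\[
1<\gamma<\frac{n}{n-1},
\]
then all initial data with finite energy and with specific entropy bounded from below give rise to a global weak solution. Vacuum is allowed, and the momentum equation holds without any defect measure. The energy equation is encoded in local entropy inequalities and a global energy inequality. These solutions obey a weak--strong uniqueness principle, and as $\nu\searrow0$ they converge to the smooth Euler flow for as long as the latter exists.\\[5pt]
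{\bf Math Subject Classification (2020):} 35Q35, 35K40, 35D30, 76N10
\end{abstract}

\section{Introduction}
This paper deals with the complete Euler system with constant artificial viscosity,
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\rho_t+\na\cdot(\rho u)=\nu\Delta\rho, & x\in\Omega,\ t>0,\\[1mm]
(\rho u)_t+\na\cdot(\rho u\otimes u)+\na p=\nu\Delta(\rho u),\qquad & x\in\Omega,\ t>0,\\[1mm]
E_t+\na\cdot((E+p)u)=\nu\Delta E, & x\in\Omega,\ t>0,\\[1mm]
(\rho,u,\theta)(x,0)=(\rho_0,u_0,\theta_0)(x), & x\in\Omega,
\end{array}\right.
\end{equation}
on the torus $\Omega=(\R/\mathbb Z)^n$, $n\ge1$. Here $\nu>0$, and the gas is ideal and polytropic with exponent $\gamma>1$:
\[
p=\rho\theta,\qquad E=\tfrac12\rho|u|^2+cp,\qquad c:=\frac1{\gamma-1}.
\]
Adding the same Laplacian to each conservation law is the regularization behind the entropy conditions of gas dynamics, and it is the continuous counterpart of the Lax--Friedrichs scheme (\cite{lax}, \cite{GP}). Much is known about its solutions once they exist. They obey a minimum principle for the specific entropy, and they are compatible with all generalized entropies of Harten (\cite{harten}, \cite{tadmor}, \cite{GP}). In \cite{GP} these properties are derived under the hypothesis that a smooth solution is at hand. Whether \eqref{0} has global solutions for large data, in a sense free of defect measures, appears to have remained open.

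For $n=1$, global solutions are available for data near a constant state (\cite{HS}) or of small total variation (\cite{BB}). Large data can be handled in the isentropic version, in which the third equation is replaced by $p=\rho^\gamma$. In one dimension this rests on invariant regions (\cite{CCS}, \cite{diperna}). In higher dimensions the isentropic version is a quantum Navier--Stokes system written in an effective velocity (\cite{jungel}), for which weak solutions are constructed in \cite{LV} and, for suitable $\gamma$, large strong solutions in the recent work \cite{HMZ}.

The large-data results that include the temperature concern other dissipative mechanisms. They cover Navier--Stokes--Fourier systems with additional pressure components (\cite{FN}, \cite{BD}), Brenner's model (\cite{FV}, and \cite{EEK} for $n=1$), and a variant of \eqref{0} with radiative heat flux and with a coefficient that is singular at $\rho=0$ (\cite{svard}). In each of them, viscosity or heat conduction stays active at vacuum. In \eqref{0} both effects are proportional to $\rho$. Thus no estimate is known which prevents a vanishing amount of mass from carrying a finite amount of energy. In particular, the Mellet--Vasseur estimate (\cite{MV}), which excludes concentration of $\rho|u|^2$ in the isentropic case, would here require control of $\rho\theta^2$.

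\medskip\noindent
{\bf Main results.}\quad
We show that \eqref{0} can nevertheless be solved globally. We only assume that $\rho_0,u_0,\theta_0$ are measurable and that, for some $z_*>0$,
\begin{equation}\label{init}
\left\{\begin{array}{l}
\rho_0\ge0,\quad\rho_0\not\equiv0,\qquad u_0=0\ \text{ and }\ \theta_0=0\ \text{ in }\{\rho_0=0\},\\[1mm]
\rho_0\theta_0\ge(z_*\rho_0)^\gamma\ \text{ a.e.~in }\Omega,\qquad E_0:=\frac12\rho_0|u_0|^2+c\rho_0\theta_0\in L^1(\Omega).
\end{array}\right.
\end{equation}
The condition involving $z_*$ says that the specific entropy is bounded from below.

\begin{theo}\label{T1}
Let $n\ge1$ and $\nu>0$, and suppose that
\begin{equation}\label{gam}
1<\gamma<\left\{\begin{array}{ll}\infty&\text{if }n=1,\\[1mm]\frac n{n-1}\quad&\text{if }n\ge2.\end{array}\right.
\end{equation}
Then for all data satisfying \eqref{init}, the problem \eqref{0} has a global weak solution in the sense of Definition \ref{D2}. In particular, its first two equations hold in the sense of distributions.
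\end{theo}

For $n=3$, condition \eqref{gam} reads $\gamma<\frac32$. It covers diatomic and polyatomic gases, but not the monatomic exponent $\frac53$, which we have to leave open. Since the flux $(E+p)u$ is not known to be integrable, the third equation is replaced by entropy inequalities and the bound $\io E\le\io E_0$; we do not prove equality in this bound. The next result shows that the notion is still strong enough to identify smooth flows.

\begin{theo}\label{T2}
Let $\gamma>1$ and $T>0$. Let $(\br,\bu,\bt)$ be smooth in $\Omega\times[0,T]$ with $\br>0$, $\bt>0$ and initial values $(\rho_0,u_0,\theta_0)$, and let $(\rho,u,\theta)$ be any global weak solution of \eqref{0}.

(i) If $(\br,\bu,\bt)$ solves \eqref{0}, then $(\rho,u,\theta)=(\br,\bu,\bt)$ a.e.~in $\Omega\times(0,T)$.

(ii) If $(\br,\bu,\bt)$ solves the inviscid Euler system, then with $C$ independent of $\nu\in(0,1]$,
\[
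\io\big(|\rho-\br|+|\rho u-\br\bu|+|p-\br\bt|\big)(\cdot,t)\le C\sqrt\nu\qquad\text{for a.e.~}t\in(0,T).
\]
\end{theo}

\noindent
{\bf Plan of the paper.}\quad
Our estimates come from the products $\rho^{1-\beta}p^{\beta/\gamma}$, $0<\beta\le1$, which belong to Harten's family or are limits of it. They are supersolutions, and their integrals are controlled by the energy. The technique of using a product of powers to obtain gradient bounds, and of combining its supersolution property with an upper bound for a conserved integral in place of an equation, is taken from \cite{LW}. In fluid mechanics, pairing an entropy inequality with a global energy balance goes back to Feireisl (see \cite{FN}). We set up the solution concept in Section \ref{S2} and smooth approximations in Section \ref{S3}. Sections \ref{S4} and \ref{S5} lead to an $L^1$ bound for $\na p$, which is the only place where \eqref{gam} is needed, and Section \ref{S6} provides limit functions.

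The main step is taken in Section \ref{S7}. We cannot show that $\rho u\otimes u$ and $p$ converge on the vacuum set of the limit. Instead we prove that whatever is lost there exerts no force on the remaining gas. As in \cite{LV} we renormalize in the velocity, but here the truncation level has to depend on the entropy. With $z=p^{1/\gamma}/\rho$, we restrict the momentum equation to the states with
\[
|u_i|\lesssim k+\frac zk\qquad\text{and}\qquad z\lesssim k^2,
\]
and show that the flux of momentum through the boundary of this region vanishes as $k\to\infty$. Theorem \ref{T2} is proved in Section \ref{S8} by the relative energy method of \cite{FN12}.

\section{A notion of weak solvability}\label{S2}
We write $Q_T:=\Omega\times(0,T)$. Wherever $\rho>0$ and $\theta>0$, we let
\[
\sigma:=p^{1/\gamma},\qquad z:=\frac\sigma\rho,\qquad s:=c\ln\theta-\ln\rho=\gamma c\ln z,\qquad W:=(\ln\rho,u,\ln\theta),
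\]
so that
\begin{equation}\label{logs}
\ln\rho=\ln\sigma-\ln z\qquad\text{and}\qquad\ln\theta=(\gamma-1)\ln\sigma+\ln z.
\end{equation}
For $h\in C^2((0,\infty))$ we introduce the dissipation rates
\begin{equation}\label{Ddef}
D:=(\gamma-1)\sigma\Big(|\na\ln\sigma|^2+\frac{|\na u|^2}{\gamma\theta}\Big),\qquad D_h:=h'(z)D-h''(z)\rho|\na z|^2 .
\end{equation}
By \eqref{logs}, for the physical entropy, that is, for $h=\gamma c\ln$, the rate $D_h$ equals
\[
\cD:=\gamma c\Big(\frac Dz+\rho|\na\ln z|^2\Big)=\rho\Big(|\na\ln\rho|^2+c|\na\ln\theta|^2+\frac{|\na u|^2}\theta\Big).
\]
All these quantities, and all functions of them, are set equal to zero where $\rho=0$. Gradients are understood through truncations, as in \cite{B6}.

\begin{defi}\label{D1}
A triple $(\rho,u,\theta)$ of measurable functions on $\Omega\times(0,\infty)$ is called {\em admissible} if $\rho\ge0$ and, with $\cP:=\{\rho>0\}$, the following holds.

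(i) We have $u=0$ and $\theta=0$ outside $\cP$, $p\ge(z_*\rho)^\gamma$ a.e., and $E\in L^\infty((0,\infty);L^1(\Omega))$.

(ii) There is a measurable matrix field on $\cP$, denoted by $\na W$, such that $\cD\in L^1(Q_T)$ for all $T>0$ and such that $\na\zeta(W)=\zeta'(W)\na W$ in the sense of distributions for all $\zeta\in C_0^\infty(\R^{n+2})$.
\end{defi}

The field $\na W$ is unique, and the gradients of all other smooth functions of the state are defined on $\cP$ by the chain rule. Let $\cH$ be the set of nondecreasing concave $h\in C^2((0,\infty))$ satisfying $h(z)\le C(1+z^\alpha)$ for some $C>0$ and $\alpha\in(0,\frac12)$. By concavity, such $h$ fulfill
\begin{equation}\label{hgr}
|h(z)|+zh'(z)\le Cz^\alpha\qquad\text{for }z\ge z_*.
\end{equation}
The class $\cH$ contains the constants, $\gamma c\ln$, and $h(z)=z^\alpha$, for which $\rho h(z)=\rho^{1-\alpha}p^{\alpha/\gamma}$.

\begin{defi}\label{D2}
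An admissible triple is a {\em global weak solution} of \eqref{0} if, with $\cT\varphi:=\varphi_t+u\cdot\na\varphi+\nu\Delta\varphi$,
\begin{gather}
\ii\rho\,\cT\varphi+\io\rho_0\varphi(\cdot,0)=0,\label{w1}\\
\ii\big(\rho u_i\,\cT\varphi+p\,\partial_i\varphi\big)+\io\rho_0u_{0i}\varphi(\cdot,0)=0,\qquad i=1,\dots,n,\label{w2}
\end{gather}
for all $\varphi\in C_0^\infty(\Omega\times[0,\infty))$, if
\begin{equation}\label{w3}
\ii\rho h(z)\,\cT\varphi+\io\rho_0h(z_0)\varphi(\cdot,0)+\nu\ii D_h\varphi\le0
\end{equation}
for all nonnegative such $\varphi$ and all $h\in\cH$, and if
\begin{equation}\label{w4}
\io E(\cdot,t)\le\io E_0\qquad\text{for a.e.~}t>0.
\end{equation}
\end{defi}

\begin{rem}
All integrals make sense, because $D_h\ge0$ and because $z\ge z_*$ implies
\begin{equation}\label{sig}
\rho+\rho s^2+\rho h^2(z)\le C\sigma\le C(1+p)\qquad\text{for }h\in\cH.
\end{equation}
Note also that \eqref{w1} is contained in \eqref{w3}, as the choices $h\equiv\pm1$ show.
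\end{rem}

The following identities for smooth fields underlie everything else.

\begin{lem}\label{Lid}
Let $a>0$, $\rho>0$, $\theta>0$ and $u$ be smooth, and put
\[
Lw:=(\rho w)_t+\na\cdot(\rho wu)-\na\cdot\big(a\na(\rho w)\big).
\]
Suppose that $L1=0$, $Lu=-\na p$ and $L(E/\rho)=-\na\cdot(pu)+f$. Then for smooth $w=(w_1,\dots,w_N)$ and $G\in C^2$,
\begin{equation}\label{chain}
LG(w)=\sum_jG_j(w)Lw_j-a\rho\sum_{j,l}G_{jl}(w)\na w_j\cdot\na w_l,
\end{equation}
and for $h\in C^2((0,\infty))$,
\begin{equation}\label{fund}
Lh(z)=aD_h+\frac{zh'(z)}{\gamma c\theta}f.
\end{equation}
\end{lem}
\begin{proof}
Since $L1=0$, we have
\begin{equation}\label{Lnd}
Lw=\rho(w_t+u\cdot\na w)-\na\cdot(a\rho\na w)-a\na\rho\cdot\na w,
\end{equation}
which gives \eqref{chain}. In particular $L(|u|^2/2)=-u\cdot\na p-a\rho|\na u|^2$. Hence $cL\theta=a\rho|\na u|^2-p\na\cdot u+f$, that is,
\begin{equation}\label{peq}
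p_t+u\cdot\na p+\gamma p\na\cdot u=\na\cdot(a\na p)+(\gamma-1)(a\rho|\na u|^2+f).
\end{equation}
We insert $p=\sigma^\gamma$, divide by $\gamma\sigma^{\gamma-1}$ and use $\sigma^{1-\gamma}=z/\theta$. This yields
\[
Lz=\sigma_t+\na\cdot(\sigma u)-\na\cdot(a\na\sigma)=aD+\frac z{\gamma c\theta}f,
\]
and \eqref{fund} follows from \eqref{chain}.
\end{proof}

As a first consequence, Definition \ref{D2} loses no information on smooth functions.

\begin{lem}
A global weak solution which is smooth in $\Omega\times[0,T]$ with $\rho>0$ and $\theta>0$ solves \eqref{0} classically there.
\end{lem}
\begin{proof}
By \eqref{w1} and \eqref{w2}, the first two equations and the initial conditions for $\rho$ and $u$ hold. Let $f$ be the residual of the third equation. Lemma \ref{Lid} with $a=\nu$ gives $Ls=\nu\cD+f/\theta$. Thus \eqref{w3} implies $f\ge0$ and $s(\cdot,0)\ge s_0$, whence $E(\cdot,0)\ge E_0$. Since $\io E(\cdot,t)=\io E(\cdot,0)+\int_0^t\io f$, \eqref{w4} forces $f\equiv0$ and $E(\cdot,0)=E_0$.
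\end{proof}

\section{Regularized problems and their global smooth solutions}\label{S3}
The substitution $(\rho,u,\theta)\mapsto(\rho,u/\nu,\theta/\nu^2)(x,t/\nu)$ multiplies $z$ by a constant and reduces Theorem \ref{T1} to the case $\nu=1$. We assume $\nu=1$ up to the end of Section \ref{S7}.

Let $U=(\rho,\rho u,E)$, and let $F(U)$ denote the Euler flux in \eqref{0}. For $\eps\in(0,1)$ we consider
\begin{equation}\label{0e}
\left\{\begin{array}{l}
U_{\eps t}+\na\cdot F(U_\eps)=\na\cdot(a_\eps\na U_\eps),\qquad a_\eps:=1+\eps|u_\eps|^2,\\[1mm]
U_\eps(\cdot,0)=U_{0\eps}:=e^{\eps\Delta}(\rho_0,\rho_0u_0,E_0).
\end{array}\right.
\end{equation}
The data $U_{0\eps}$ are smooth with $\rho_{0\eps}>0$, and they converge to $(\rho_0,\rho_0u_0,E_0)$ in $L^1(\Omega)$. Jensen's inequality for the convex function $(\rho,m)\mapsto\frac{|m|^2}{2\rho}+c(z_*\rho)^\gamma$ shows that $z_{0\eps}\ge z_*$. Moreover $|\rho_{0\eps}h(z_{0\eps})|\le CE_{0\eps}^{1/\gamma}$, and $E_0=0$ where $\rho_0=0$. Vitali's theorem therefore gives
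\begin{equation}\label{data}
\rho_{0\eps}h(z_{0\eps})\to\rho_0h(z_0)\quad\text{in }L^1(\Omega)\qquad\text{for all }h\in\cH.
\end{equation}
From now on $L$ is the operator from Lemma \ref{Lid} for the solution of \eqref{0e}, so that $f=0$. We drop the index $\eps$ in proofs in which no limit is taken.

\begin{lem}\label{Lglob}
For each $\eps\in(0,1)$, \eqref{0e} has a global smooth solution with $\rho_\eps>0$. It satisfies
\begin{equation}\label{basic}
z_\eps\ge z_*\qquad\text{and}\qquad\io E_\eps(\cdot,t)=\io E_0\quad\text{for all }t>0.
\end{equation}
\end{lem}
\begin{proof}
Standard theory (\cite{amann}) provides a smooth solution with $\rho,p>0$ on a maximal interval $[0,T_{max})$. It can be continued as long as $U$ stays in a compact subset of $\{\rho>0,\,p>0\}$ and is bounded in $C^2(\Omega)$. Since $Lz\ge0$, \eqref{Lnd} and the maximum principle give $z\ge z_*$. The energy identity follows by integration.

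Suppose that $T_{max}<\infty$. Each $w\in\{\rho,E\}$ is a positive solution of $w_t=\na\cdot(a\na w-wb)$ for some $b$ with $|b|\le\gamma|u|$, and hence with $|b|^2\le\gamma^2a/\eps$. For $|q|\ge2$, Young's inequality yields
\[
\frac d{dt}\io w^q=-q(q-1)\io w^{q-2}\na w\cdot(a\na w-wb)\le-\io|\na w^{q/2}|^2+\frac{\gamma^2q^2}\eps\io w^q.
\]
We now iterate as in \cite{alikakos}. For either sign, let $N_j:=\sup_{t<T_{max}}\io w^{\pm2^j}$. Then $N_1<\infty$ by Gronwall's lemma, and Nash's inequality gives
\[
N_j\le\max\big\{\|w^{\pm1}(\cdot,0)\|_{L^\infty}^{2^j},\ C(\eps)^jN_{j-1}^2\big\}\qquad\text{for }j\ge2.
\]
Thus $w$ and $1/w$ are bounded. Since $|u|^2\le2E/\rho$ and $p\ge(z_*\rho)^\gamma$, $U$ remains in a compact subset of $\{\rho>0,\,p>0\}$.

Each component of $U$ therefore solves a scalar equation $w_t-\na\cdot(a\na w)=\na\cdot g$ with $a\ge1$ and with $a$, $g$ bounded. The De Giorgi--Nash estimate (\cite[Ch.~III, \S10]{LSU}) bounds $U$, and hence $a$ and $g$, in a H\"older space. The Schauder estimates in divergence and then in nondivergence form (\cite[Ch.~IV]{lieb}) bound $U$ in $C^2(\Omega)$ up to $T_{max}$. This contradicts maximality.
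\end{proof}

\section{Consequences of the equation for $p_\eps^{1/\gamma}$}\label{S4}
Below, constants may depend on $n$, $\gamma$, the data and $T$, but never on $\eps$ or on the parameter $k$. By \eqref{basic},
\begin{equation}\label{en}
\sup_{t>0}\io\big(\rho_\eps|u_\eps|^2+p_\eps+\sigma_\eps+\rho_\eps^\gamma\big)\le C.
\end{equation}
Applying \eqref{fund} to functions $h$ of at most linear growth gives the following gradient bounds.

\begin{lem}\label{Lest}
For all $k\ge1$ and $\beta\in[0,1)$,
\begin{gather}
\ii a_\eps(D_\eps+\cD_\eps)\le C,\label{e1}\\
\iint_{\{z_\eps\le2k^2\}}a_\eps\rho_\eps|\na z_\eps|^2\le Ck^2,\label{e2}\\
\ii a_\eps\rho_\eps z_\eps^\beta\big(|\na\ln\rho_\eps|^2+|\na\ln z_\eps|^2\big)\le C(\beta).\label{e3}
\end{gather}
\end{lem}
\begin{proof}
If $h$ is concave and nondecreasing with $0\le h(z)\le Kz$ for $z\ge z_*$, then by \eqref{fund} and \eqref{en},
\[
\iq aD_h\le\io\rho h(z)(\cdot,T)\le K\io\sigma(\cdot,T)\le CK,
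\]
with $C$ independent of $T$. The choice $h(z)=z$ bounds $aD$. The choice $h(z)=k^2\ln(1+z/k^2)$, for which $K=1$ and $-h''\ge1/(9k^2)$ on $(0,2k^2]$, gives \eqref{e2}. For $\beta\in(0,1)$, the choice $h(z)=z^\beta$ bounds $a\rho z^\beta|\na\ln z|^2$. Since $\rho z^\beta|\na\ln\sigma|^2\le CD$, \eqref{logs} then yields \eqref{e3}. The case $\beta=0$ and the bound for $a\cD$ follow from $z\ge z_*$.
\end{proof}

In particular, the additional diffusion in \eqref{0e} disappears in the limit.

\begin{lem}\label{Lextra}
Let $g_\eps=h(z_\eps)$ with $h\in\cH$, or let $g_\eps$ be smooth with $g_\eps$ bounded in $L^\infty(Q_T)$ and $a_\eps\rho_\eps|\na g_\eps|^2$ bounded in $L^1(Q_T)$. Then $a_\eps\na(\rho_\eps g_\eps)$ is bounded in $L^1(Q_T)$, and
\[
(a_\eps-1)\na(\rho_\eps g_\eps)\to0\quad\text{in }L^1(Q_T)\qquad\text{as }\eps\searrow0.
\]
\end{lem}
\begin{proof}
In both cases $a|\na(\rho g)|^2/\rho$ is bounded in $L^1(Q_T)$, by \eqref{hgr} and \eqref{e3} with $\beta=2\alpha$ or $\beta=0$. Since $a\rho\le\rho+\rho|u|^2$ and $a-1\le\sqrt{\eps a}\,|u|$, both claims follow from \eqref{en} and the Cauchy--Schwarz inequality.
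\end{proof}

\section{An $L^1$ bound for $\na p_\eps$ and a weighted bound for $\na u_\eps$}\label{S5}
We now use the hypothesis on $\gamma$.

\begin{lem}\label{Lp}
Assume \eqref{gam}, and let $\Pi_\eps:=p_\eps^2/\sigma_\eps=p_\eps^{2-1/\gamma}$. Then $(\Pi_\eps)$ is bounded in $L^r(Q_T)$ for some $r>1$, and for all measurable $A\subset Q_T$,
\begin{equation}\label{gradp}
\iint_A|\na p_\eps|\le C\Big(\iint_A\Pi_\eps\Big)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{en} and \eqref{e1}, $v:=\sqrt\sigma$ is bounded in $L^\infty((0,T);L^{2\gamma}(\Omega))\cap L^2((0,T);W^{1,2}(\Omega))$. The Gagliardo--Nirenberg inequality
\[
\io v^{2+\frac{4\gamma}n}\le C\|v\|_{W^{1,2}}^2\|v\|_{L^{2\gamma}}^{\frac{4\gamma}n}
\]
therefore bounds $\iq p^{\frac1\gamma+\frac2n}$. Condition \eqref{gam} says precisely that $2-\frac1\gamma<\frac1\gamma+\frac2n$. Finally, $|\na p|=\gamma p|\na\ln\sigma|\le C\sqrt{\Pi D}$, so that \eqref{gradp} follows from \eqref{e1}.
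\end{proof}

Each velocity component thus solves a parabolic equation with an $L^1$ source, and we can argue as in \cite{BG}.

\begin{lem}\label{Lu}
Assume \eqref{gam}. Then for $i\in\{1,\dots,n\}$ and $k\ge1$,
\begin{equation}\label{e4}
\iq a_\eps\rho_\eps\frac{k^2|\na u_{\eps i}|^2}{(k^2+u_{\eps i}^2)^{3/2}}\le C,\qquad\text{and hence}\qquad\iint_{Q_T\cap\{|u_{\eps i}|\le6k\}}a_\eps\rho_\eps|\na u_{\eps i}|^2\le Ck.
\end{equation}
\end{lem}
\begin{proof}
Let $G(w):=\sqrt{k^2+w^2}-k$, so that $0\le G(w)\le|w|$ and $|G'|\le1$. Integrating \eqref{chain} gives
\[
\iq a\rho\,G''(u_i)|\na u_i|^2\le\io\rho_{0\eps}|u_{0\eps}|+\iq|\na p|\le C.\qedhere
\]
\end{proof}

\section{Time regularity and construction of limit functions}\label{S6}
In this section and the next we assume \eqref{gam}. Compactness is obtained for bounded functions of the state, weighted by the density.

\begin{lem}\label{Lcomp}
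If $g_\eps$ is one of $1$, $\arctan z_\eps$ and $\arctan u_{\eps i}$, then $(\rho_\eps g_\eps)$ is relatively compact in $L^1(Q_T)$.
\end{lem}
\begin{proof}
For $w\in\R$ and $z>0$ we have
\[
|\arctan'w|^2+|\arctan''w|\le3(1+w^2)^{-3/2},\qquad|\arctan'z|^2+|\arctan''z|\le3z^{-2}.
\]
Hence \eqref{chain}, \eqref{e1}, \eqref{e3}, \eqref{gradp} and \eqref{e4} with $k=1$ show that $a\rho|\na g|^2$ and $Lg$ are bounded in $L^1(Q_T)$. By Lemma \ref{Lextra}, $\rho g$ is bounded in $L^1((0,T);W^{1,1}(\Omega))$, and
\[
(\rho g)_t=Lg-\na\cdot(\rho gu)+\na\cdot(a\na(\rho g))
\]
is bounded in $L^1((0,T);W^{-l,2}(\Omega))$ for $l>\frac n2+1$. The Aubin--Lions lemma \cite[Cor.~4]{simon} applies.
\end{proof}

\begin{lem}\label{Llim}
There are a sequence $\eps=\eps_j\searrow0$ and a triple $(\rho,u,\theta)$ satisfying Definition \ref{D1}\,(i) and \eqref{w4} such that, with $\cP=\{\rho>0\}$ and for all $T>0$ and $h\in\cH$,
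\begin{align}
(\rho_\eps,\rho_\eps u_\eps)&\to(\rho,\rho u)&&\text{in $L^1(Q_T)$ and a.e.},\label{c1}\\
(u_\eps,z_\eps,p_\eps)&\to(u,z,p)&&\text{a.e.~in }\cP,\label{c2}\\
\rho_\eps h(z_\eps)(1,u_\eps)&\to\rho h(z)(1,u)&&\text{in }L^1(Q_T).\label{c3}
\end{align}
Moreover, $\Pi:=p^{2-1/\gamma}\in L^1(Q_T)$.
\end{lem}
\begin{proof}
By Lemma \ref{Lcomp} we can choose the sequence such that $\rho_\eps\to\rho$ a.e.~and in each $L^1(Q_T)$, and such that a.e.~in $\cP$ the functions $z_\eps$ and $u_{\eps i}$ have limits $z\in[z_*,\infty]$ and $u_i\in[-\infty,\infty]$. By Fatou's lemma and \eqref{basic} these limits are finite a.e. We put $\theta:=\rho^{\gamma-1}z^\gamma$ in $\cP$, and $u:=0$, $\theta:=0$ elsewhere. Then \eqref{c2} holds, and Fatou's lemma gives \eqref{w4} and $\Pi\in L^1(Q_T)$.

Next, $\sqrt{\rho_\eps}\,h(z_\eps)$ is bounded in $L^{2\gamma}(Q_T)$ by \eqref{sig}, and $\sqrt{\rho_\eps}\,(1,u_\eps)$ is bounded in $L^2(Q_T)$. Their product is thus equi-integrable, which gives \eqref{c3} in $Q_T\cap\cP$. On the complement, \eqref{hgr} and H\"older's inequality show that
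\[
\iint_{Q_T\setminus\cP}\rho_\eps h^2(z_\eps)\le C\iint_{Q_T\setminus\cP}\rho_\eps^{1-2\alpha}\sigma_\eps^{2\alpha}\le C\Big(\iint_{Q_T\setminus\cP}\rho_\eps\Big)^{1-2\alpha}\to0.
\]
This completes the proof of \eqref{c3}. Taking $h\equiv1$ and a further subsequence, we obtain \eqref{c1}.
\end{proof}

We stress that nothing is claimed about $p_\eps$ or $\rho_\eps|u_\eps|^2$ outside $\cP$. The entropy inequalities do not need such information.

\begin{lem}\label{Lent}
The triple from Lemma \ref{Llim} is admissible and satisfies \eqref{w1} and \eqref{w3}.
\end{lem}
\begin{proof}
We have $W_\eps\to W$ a.e.~in $\cP$ and $|W_\eps|\to\infty$ a.e.~outside $\cP$. So $f(W_\eps)\to f(W)$ boundedly a.e.~for each continuous $f$ with compact support. Choose $\chi_l\in C_0^\infty(\R^{n+2};[0,1])$ with $\chi_l=1$ on $\{|W|\le l\}$. By \eqref{e1}, $\chi_l(W_\eps)\na W_\eps$ is bounded in $L^2$. Along a subsequence it therefore converges weakly to some $G_l$, for every $l\in\mathbb N$.

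If $f$ is supported in $\{|W|\le l\}$, it follows that $f(W_\eps)\na W_\eps\rightharpoonup f(W)G_l$. Hence $G_l=G_{l'}$ a.e.~in $\cP\cap\{|W|<l\}$ for $l'>l$. This defines a field $\na W$ on $\cP$ with
\begin{equation}\label{c4}
f(W_\eps)\na W_\eps\rightharpoonup f(W)\na W\quad\text{in }L^2(Q_T)
\end{equation}
for all continuous $f$ with compact support. In particular $\na\zeta(W)=\zeta'(W)\na W$ for $\zeta\in C_0^\infty(\R^{n+2})$.

For $h\in\cH$, \eqref{Ddef} shows that $D_h=|\mathcal A(W)\na W|^2$ with linear maps $\mathcal A(W)$ depending continuously on $W$. We apply \eqref{c4} to $\chi_l\mathcal A$, use weak lower semicontinuity, and let $l\to\infty$. For $\varphi\ge0$ this gives
\[
\ii D_h\varphi\le\liminf_{\eps\searrow0}\ii a_\eps D_{h,\eps}\varphi.
\]
In particular $\cD\in L^1(Q_T)$ by \eqref{e1}. Finally, with $\cT_\eps\varphi:=\varphi_t+u_\eps\cdot\na\varphi+\Delta\varphi$, \eqref{fund} yields
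\[
\ii\rho_\eps h(z_\eps)\cT_\eps\varphi+\io\rho_{0\eps}h(z_{0\eps})\varphi(\cdot,0)+\ii a_\eps D_{h,\eps}\varphi=\ii(a_\eps-1)\na(\rho_\eps h(z_\eps))\cdot\na\varphi.
\]
Now \eqref{c3}, \eqref{data} and Lemma \ref{Lextra} give \eqref{w3}, and thereby \eqref{w1}.
\end{proof}

\section{Absence of a Reynolds defect. Proof of Theorem \ref{T1}}\label{S7}
It remains to verify \eqref{w2}. We fix $T>0$, $i\in\{1,\dots,n\}$ and functions $\phi,\psi\in C^\infty(\R)$ such that
\begin{gather*}
\phi(y)=y\ \text{ for }|y|\le1,\qquad\phi(y)=0\ \text{ for }|y|\ge2,\qquad|\phi(y)|\le|y|,\\
\psi=1\ \text{ on }(-\infty,1],\qquad\psi=0\ \text{ on }[2,\infty),\qquad0\le\psi\le1.
\end{gather*}
For $k\ge1$ we define the following functions of the state:
\[
Z:=k+\frac zk,\qquad y:=\frac{u_i}Z,\qquad Y:=Z\phi(y),\qquad\Psi:=\psi\Big(\frac z{k^2}\Big),\qquad X:=Y\Psi.
\]
An index $\eps$ indicates evaluation at the solution of \eqref{0e}. Note that $|X|\le\min\{|u_i|,6k\}$, and that $X=u_i$ wherever $|u_i|\le k$ and $z\le k^2$.

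We have $LZ=aD/k$, and the Hessian of $(w,Z)\mapsto Zg(w/Z)$ has rank at most one. For $g\in C^2(\R)$, \eqref{chain} therefore takes the form
\begin{equation}\label{persp}
L\big(Zg(y)\big)=-g'(y)\partial_ip+\frac1k\big(g(y)-yg'(y)\big)aD-a\rho Zg''(y)|\na y|^2.
\end{equation}
The truncations are active in the sets
\[
A_\eps:=Q_T\cap\{|y_\eps|>1\}\qquad\text{and}\qquad B_\eps:=Q_T\cap\{k^2\le z_\eps\le2k^2\}.
\]
Our choice of $Z$ ensures that on these sets the pressure is controlled by momentum and density, respectively. As a result, the vacuum does not contribute to the following limit.

\begin{lem}\label{Ltail}
For each $k\ge1$,
\[
\limsup_{\eps=\eps_j\searrow0}\iint_{A_\eps\cup B_\eps}\Pi_\eps\le\omega(k):=\iint_{Q_T\cap(\{|u|\ge k\}\cup\{z\ge k^2\})}\Pi,
\]
and $\omega(k)\to0$ as $k\to\infty$.
\end{lem}
\begin{proof}
In $A_\eps$ we have $\sigma_\eps\le k\rho_\eps|u_\eps|$, and in $B_\eps$ we have $\sigma_\eps\le2k^2\rho_\eps$. By \eqref{c1}, $\Pi_\eps1_{A_\eps\cup B_\eps}\to0$ a.e.~outside $\cP$. In $\cP$, \eqref{c2} shows that the upper limit of this function is at most $\Pi\,1_{\{|u|\ge k\}\cup\{z\ge k^2\}}$. Since $(\Pi_\eps)$ is equi-integrable by Lemma \ref{Lp}, the inequality follows from Vitali's theorem. Finally, $\omega(k)\to0$ because $\Pi\in L^1(Q_T)$ and $u$ and $z$ are finite a.e.
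\end{proof}

This allows us to control the viscous flux through the level $|u_i|\sim Z$.

\begin{lem}\label{Lflux}
For all $k\ge1$,
\[
\iq a_\eps\rho_\eps Z_\eps|\phi''(y_\eps)|\,|\na y_\eps|^2\le\frac Ck+C\Big(\iint_{A_\eps}\Pi_\eps\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $g\in C^2(\R)$ be defined by $g''=|\phi''|$ and $g=0$ on $[-1,1]$. Then $|g'(y)|\le C1_{\{|y|>1\}}$, and $g(y)-yg'(y)\le g(0)=0$ by convexity. Moreover,
\[
0\le Zg(y)\le C|u_i|1_{\{|u_i|>k\}}\le\frac Ck|u|^2.
\]
Integrating \eqref{persp} over $Q_T$, we see that the integral in question is at most $\frac Ck\io\rho_{0\eps}|u_{0\eps}|^2+C\iint_{A_\eps}|\na p|$. It remains to use \eqref{gradp}.
\end{proof}

We can now show that $X_\eps$ almost satisfies the momentum equation, with the truncated pressure $p_\eps\Psi_\eps$.

\begin{lem}\label{Lren}
For each $k\ge1$, the functions $a_\eps\rho_\eps|\na X_\eps|^2$ are bounded in $L^1(Q_T)$ uniformly in $\eps$. Moreover,
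\begin{equation}\label{ren}
LX_\eps=-\partial_i(p_\eps\Psi_\eps)+R_\eps,\qquad\text{where}\qquad\limsup_{\eps=\eps_j\searrow0}\|R_\eps\|_{L^1(Q_T)}\le C\Big(\frac1{\sqrt k}+\sqrt{\omega(k)}\Big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{chain}, $LX=\Psi LY+YL\Psi-2a\rho\na Y\cdot\na\Psi$. Inserting \eqref{persp} with $g=\phi$, we obtain the identity in \eqref{ren} with
\begin{align*}
R={}&p\,\partial_i\Psi+\Psi\big(1-\phi'(y)\big)\partial_ip-\Psi a\rho Z\phi''(y)|\na y|^2\\
&+\frac\Psi k\big(\phi(y)-y\phi'(y)\big)aD+YL\Psi-2a\rho\na Y\cdot\na\Psi=:R_1+\dots+R_6.
\end{align*}
All six terms vanish unless $z\le2k^2$. In that region $Z\le3k$ and $|Y|\le6k$, and
\[
\na Y=\phi'(y)\na u_i+\frac1k\big(\phi(y)-y\phi'(y)\big)\na z
\]
vanishes unless $|u_i|\le6k$. Hence \eqref{e2} and \eqref{e4} give
\begin{equation}\label{YP}
\iint_{Q_T\cap\{z\le2k^2\}}a\rho|\na Y|^2\le Ck\qquad\text{and}\qquad\iq a\rho|\na\Psi|^2\le\frac C{k^2}.
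\end{equation}
This proves the first assertion, and it shows that $\|R_6\|_{L^1}\le Ck^{-1/2}$. Next,
\[
L\Psi=k^{-2}\psi'\Big(\frac z{k^2}\Big)aD-k^{-4}\psi''\Big(\frac z{k^2}\Big)a\rho|\na z|^2,
\]
so that $\|L\Psi\|_{L^1}\le Ck^{-2}$ by \eqref{e1} and \eqref{e2}. Together with \eqref{e1} this yields $\|R_4\|_{L^1}+\|R_5\|_{L^1}\le C/k$.

The term $R_1$ vanishes outside $B_\eps$, and in $B_\eps$ we have $p^2/\rho=z\Pi\le2k^2\Pi$. Therefore, by \eqref{YP},
\[
\|R_1\|_{L^1}\le\Big(\iq\rho|\na\Psi|^2\Big)^{1/2}\Big(\iint_{B_\eps}\frac{p^2}\rho\Big)^{1/2}\le C\Big(\iint_{B_\eps}\Pi\Big)^{1/2}.
\]
Finally, $R_2$ vanishes outside $A_\eps$ and is estimated by \eqref{gradp}, while $R_3$ is estimated by Lemma \ref{Lflux}. The claim follows from Lemma \ref{Ltail}.
\end{proof}

\begin{lem}\label{Lmom}
The triple from Lemma \ref{Llim} satisfies \eqref{w2}.
\end{lem}
\begin{proof}
Let $\varphi\in C_0^\infty(\Omega\times[0,T))$. By \eqref{ren},
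\begin{equation}\label{tested}
\iq\big(\rho_\eps X_\eps\cT_\eps\varphi+p_\eps\Psi_\eps\partial_i\varphi\big)+\io(\rho_\eps X_\eps\varphi)(\cdot,0)=\iq\big((a_\eps-1)\na(\rho_\eps X_\eps)\cdot\na\varphi-R_\eps\varphi\big).
\end{equation}
We first let $\eps=\eps_j\searrow0$ with $k$ fixed. Since $X_\eps$ is bounded, \eqref{c1} and \eqref{c2} give $\rho_\eps X_\eps(1,u_\eps)\to\rho X(1,u)$ in $L^1(Q_T)$. Also $p_\eps\Psi_\eps\to p\Psi$ a.e.: in $\cP$ by \eqref{c2}, and outside $\cP$ because $p_\eps\Psi_\eps\le(2k^2\rho_\eps)^\gamma$. By Lemma \ref{Lp} this convergence takes place in $L^1(Q_T)$. The term containing $a_\eps-1$ tends to zero by Lemmas \ref{Lren} and \ref{Lextra}.

As for the initial term, $X\ne u_i$ requires $|u_i|>k$ or $\rho<\sigma/k^2$. For every state we thus have
\[
\rho|X-u_i|\le\frac2k\big(\rho|u|^2+\sqrt{\rho\sigma}\,|u|\big).
\]
By \eqref{en}, replacing $\rho_\eps X_\eps(\cdot,0)$ with $\rho_{0\eps}u_{0\eps i}$ in \eqref{tested} causes an error of at most $\frac Ck\|\varphi\|_{L^\infty}$. Altogether,
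\[
\bigg|\iq\big(\rho X\,\cT\varphi+p\Psi\,\partial_i\varphi\big)+\io\rho_0u_{0i}\varphi(\cdot,0)\bigg|\le C\|\varphi\|_{L^\infty}\Big(\frac1{\sqrt k}+\sqrt{\omega(k)}\Big).
\]
As $k\to\infty$, we have $X\to u_i$ and $\Psi\to1$ a.e.~in $\cP$, with $|X|\le|u_i|$ and $0\le\Psi\le1$. Since $\rho|u|^2$ and $p$ are integrable and vanish outside $\cP$, dominated convergence yields \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The assertion is contained in Lemmas \ref{Llim}, \ref{Lent} and \ref{Lmom}.
\end{proof}

\section{Comparison with smooth flows. Proof of Theorem \ref{T2}}\label{S8}
We return to general $\nu>0$ and $\gamma>1$. Our first task is to justify integration by parts across the vacuum.

\begin{lem}\label{LW11}
For an admissible triple, each $f\in\{\rho,\rho u_i,\rho s\}$ belongs to $L^1((0,T);W^{1,1}(\Omega))$. Its gradient is given by the chain rule in $\cP$ and vanishes outside $\cP$.
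\end{lem}
\begin{proof}
By \eqref{sig}, the function $K:=\big(\cD\rho(1+|u|^2+s^2+\theta)\big)^{1/2}$ belongs to $L^1(Q_T)$, and the chain rule expression for $\na f$ is bounded by $CK$. Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$, and put
\[
\zeta:=\chi\Big(\frac{\ln\rho}j\Big)\chi\Big(\frac{\ln\theta}j\Big)\chi\Big(\frac{|u|^2}{l^2}\Big).
\]
Then $f\zeta$ is a $C_0^\infty$ function of $W$, so that $\na(f\zeta)=\zeta\na f+f\na\zeta$ in the sense of distributions. As $|f\na\zeta|\le(\frac Cj+\frac{C(j)}l)K$, we conclude by letting first $l\to\infty$ and then $j\to\infty$.
\end{proof}

In the setting of Theorem \ref{T2}, bars denote quantities formed with $(\br,\bu,\bt)$. The relative energy is
\[
\cE:=\tfrac12\rho|u-\bu|^2+H,\qquad H:=c\rho\Big(\theta-\bt-\bt\ln\frac\theta\bt\Big)+\bt\Big(\rho\ln\frac\rho\br-\rho+\br\Big).
\]
As a function of $(\rho,p)$, $H$ has a positive definite Hessian and vanishes to second order at $(\br,\bp)$. With $d:=|\rho-\br|+|p-\bp|$ we thus have the first of the inequalities
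\begin{equation}\label{coer}
\min\{d,d^2\}\le CH,\qquad\rho(s-\bs)^2\le CH.
\end{equation}
The second one follows from the first: its left side is at most $Cd^2$ for small $d$, and at most $C(1+p)\le Cd$ otherwise, by \eqref{sig}. The constants depend only on $\gamma$, $z_*$ and $(\br,\bu,\bt)$.

\begin{proof}[Proof of Theorem \ref{T2}]
We write
\[
\cE=E-\rho u\cdot\bu+\rho\Lambda-\rho s\bt+\bp,\qquad\Lambda:=\tfrac12|\bu|^2+\bt(\bs-c-1),
\]
and note that $d\Lambda=\bu\cdot d\bu+\bs\,d\bt-d\bp/\br$. We test \eqref{w1}, \eqref{w2} and \eqref{w3}, the last with $h=\gamma c\ln$, by $\Lambda$, $\bu_i$ and $\bt$ multiplied by cutoffs in time. Together with \eqref{w4}, this gives for a.e.~$\tau\in(0,T)$
\begin{equation}\label{rel}
\io\cE(\cdot,\tau)\le\int_0^\tau\!\!\io\big(I+\nu J-\nu\bt\cD\big).
\end{equation}
Here, with $\partial^u:=\partial_t+u\cdot\na$, $A:=\na\ln\br$ and $B:=\na\ln\bt$,
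\begin{align*}
I&:=\rho(\bu-u)\cdot\partial^u\bu+\rho(\bs-s)\partial^u\bt-\frac\rho\br\partial^u\bp+\bp_t-p\na\cdot\bu,\\
J&:=\rho(\bu-u)\cdot\Delta\bu+\rho(\bs-s)\Delta\bt-\frac\rho\br\Delta\bp+\rho\bt\big(|A|^2+c|B|^2\big)+\rho|\na\bu|^2.
\end{align*}
Let $\kappa=\nu$ in case (i) and $\kappa=0$ in case (ii). By \eqref{Lnd} and \eqref{peq},
\begin{align*}
\bu_t+\bu\cdot\na\bu+\na\bp/\br&=\kappa(\Delta\bu+2A\cdot\na\bu),\\
\bt_t+\bu\cdot\na\bt+(\gamma-1)\bt\na\cdot\bu&=\kappa\big(\Delta\bt+2A\cdot\na\bt+(\gamma-1)|\na\bu|^2\big),\\
\bp_t+\bu\cdot\na\bp+\gamma\bp\na\cdot\bu&=\kappa\big(\Delta\bp+(\gamma-1)\br|\na\bu|^2\big).
\end{align*}
Inserting these equations, and using $\io\Delta\bp=\io\na\cdot(\bp\bu)=0$, we find $\io I=\io(I_0+\kappa I_1)$ with
\begin{align*}
I_0&:=-\rho(u-\bu)\otimes(u-\bu):\na\bu-\rho(s-\bs)(u-\bu)\cdot\na\bt-(\gamma-1)H\na\cdot\bu,\\
I_1&:=\frac\rho\br\Big\{(\bu-u)\cdot(\br\Delta\bu+2\na\br\cdot\na\bu)+(\bs-s)(\br\Delta\bt+2\na\br\cdot\na\bt)-\Delta\bp\Big\}\\
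&\qquad+(\gamma-1)|\na\bu|^2\big(\rho(\bs-s)-\rho+\br\big).
\end{align*}
By \eqref{coer}, $|I_0|\le C\cE$.

In case (ii), $\io|J|\le C$ by \eqref{sig} and \eqref{w4}. So \eqref{rel} and Gronwall's lemma give $\io\cE\le C\nu$ for a.e.~time. The claim follows from \eqref{coer} and $|\rho u-\br\bu|\le\rho|u-\bu|+Cd$.

In case (i), the terms of $I_1+J$ that contain $\Delta$ or $\na\br\cdot\na$ combine to
\[
M:=\frac{2\rho}\br\Big\{(\bu-u)\cdot\na\cdot(\br\na\bu)+(\bs-s)\na\cdot(\br\na\bt)-\Delta\bp\Big\}.
\]
Let $\xi:=\na\ln\rho-A$ and $\eta:=\na\ln\theta-B$ in $\cP$, so that $\na(s-\bs)=c\eta-\xi$. By Lemma \ref{LW11},
\[
\io M=2\io\rho\Big\{\na(u-\bu):\na\bu+\bt(\xi\cdot A+c\eta\cdot B)+(u-\bu)\cdot(\xi\cdot\na)\bu+(s-\bs)\xi\cdot\na\bt\Big\}.
\]
We add the remaining terms and use the identity
\[
\rho\Big(\frac\theta\bt-1\Big)+(\gamma-1)\big(\rho(\bs-s)-\rho+\br\big)=(\gamma-1)\frac H\bt.
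\]
This leads to
\begin{align*}
\io(I_1+J-\bt\cD)={}&-\io\rho\bt\Big(|\xi|^2+c|\eta|^2+\frac1\theta\Big|\na u-\frac\theta\bt\na\bu\Big|^2\Big)+(\gamma-1)\io\frac H\bt|\na\bu|^2\\
&+2\io\rho\Big\{(u-\bu)\cdot(\xi\cdot\na)\bu+(s-\bs)\xi\cdot\na\bt\Big\}.
\end{align*}
By Young's inequality and \eqref{coer}, the right side is at most $C\io\cE$. Hence \eqref{rel} and Gronwall's lemma give $\cE=0$ a.e.~in $Q_T$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{alikakos} Alikakos, N.D.: {\it $L^p$ bounds of solutions of reaction-diffusion equations.} Comm. Partial Differential Equations {\bf 4}, 827--868 (1979)
\bibitem{amann} Amann, H.: {\it Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems.} Teubner-Texte Math. {\bf 133}, 9--126 (1993)
\bibitem{B6} B\'enilan, P., Boccardo, L., Gallou\"et, T., Gariepy, R., Pierre, M., V\'azquez, J.L.: {\it An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations.} Ann. Sc. Norm. Sup. Pisa Cl. Sci. {\bf 22}, 241--273 (1995)
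\bibitem{BB} Bianchini, S., Bressan, A.: {\it Vanishing viscosity solutions of nonlinear hyperbolic systems.} Ann. Math. {\bf 161}, 223--342 (2005)
\bibitem{BG} Boccardo, L., Gallou\"et, T.: {\it Non-linear elliptic and parabolic equations involving measure data.} J. Funct. Anal. {\bf 87}, 149--169 (1989)
\bibitem{BD} Bresch, D., Desjardins, B.: {\it On the existence of global weak solutions to the Navier--Stokes equations for viscous compressible and heat conducting fluids.} J. Math. Pures Appl. {\bf 87}, 57--90 (2007)
\bibitem{CCS} Chueh, K.N., Conley, C.C., Smoller, J.A.: {\it Positively invariant regions for systems of nonlinear diffusion equations.} Indiana Univ. Math. J. {\bf 26}, 373--392 (1977)
\bibitem{diperna} DiPerna, R.J.: {\it Convergence of the viscosity method for isentropic gas dynamics.} Comm. Math. Phys. {\bf 91}, 1--30 (1983)
\bibitem{EEK} Eo, S., Eun, N., Kang, M.-J.: {\it Global existence of classical solutions to Brenner--Navier--Stokes--Fourier system for large data.} arXiv:2605.07350 (2026)
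\bibitem{FN} Feireisl, E., Novotn\'y, A.: {\it Singular Limits in Thermodynamics of Viscous Fluids.} Birkh\"auser, Basel, 2009
\bibitem{FN12} Feireisl, E., Novotn\'y, A.: {\it Weak--strong uniqueness property for the full Navier--Stokes--Fourier system.} Arch. Ration. Mech. Anal. {\bf 204}, 683--706 (2012)
\bibitem{FV} Feireisl, E., Vasseur, A.: {\it New perspectives in fluid dynamics: Mathematical analysis of a model proposed by Howard Brenner.} In: New Directions in Mathematical Fluid Mechanics, 153--179. Birkh\"auser, Basel, 2010
\bibitem{GP} Guermond, J.-L., Popov, B.: {\it Viscous regularization of the Euler equations and entropy principles.} SIAM J. Appl. Math. {\bf 74}, 284--305 (2014)
\bibitem{harten} Harten, A.: {\it On the symmetric form of systems of conservation laws with entropy.} J. Comput. Phys. {\bf 49}, 151--164 (1983)
\bibitem{HS} Hoff, D., Smoller, J.: {\it Solutions in the large for certain nonlinear parabolic systems.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2}, 213--235 (1985)
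\bibitem{HMZ} Huang, X., Meng, W., Zhang, X.: {\it Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data.} arXiv:2602.00455 (2026)
\bibitem{jungel} J\"ungel, A.: {\it Global weak solutions to compressible Navier--Stokes equations for quantum fluids.} SIAM J. Math. Anal. {\bf 42}, 1025--1045 (2010)
\bibitem{LV} Lacroix-Violet, I., Vasseur, A.: {\it Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit.} J. Math. Pures Appl. {\bf 114}, 191--210 (2018)
\bibitem{LSU} Lady\v{z}enskaja, O.A., Solonnikov, V.A., Ural'ceva, N.N.: {\it Linear and Quasi-linear Equations of Parabolic Type.} Amer. Math. Soc., Providence, 1968
\bibitem{LW} Lankeit, J., Winkler, M.: {\it A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: Global solvability for large nonradial data.} NoDEA Nonlinear Differential Equations Appl. {\bf 24}, Art.~49 (2017)
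\bibitem{lax} Lax, P.D.: {\it Weak solutions of nonlinear hyperbolic equations and their numerical computation.} Comm. Pure Appl. Math. {\bf 7}, 159--193 (1954)
\bibitem{lieb} Lieberman, G.M.: {\it Second Order Parabolic Differential Equations.} World Scientific, Singapore, 1996
\bibitem{MV} Mellet, A., Vasseur, A.: {\it On the barotropic compressible Navier--Stokes equations.} Comm. Partial Differential Equations {\bf 32}, 431--452 (2007)
\bibitem{simon} Simon, J.: {\it Compact sets in the space $L^p(0,T;B)$.} Ann. Mat. Pura Appl. {\bf 146}, 65--96 (1987)
\bibitem{svard} Sv\"ard, M.: {\it Analysis of an alternative Navier--Stokes system: Weak entropy solutions and a convergent numerical scheme.} Math. Models Methods Appl. Sci. {\bf 32}, 2601--2671 (2022)
\bibitem{tadmor} Tadmor, E.: {\it A minimum entropy principle in the gas dynamics equations.} Appl. Numer. Math. {\bf 2}, 211--219 (1986)
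\end{thebibliography}
\end{document}
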